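# A short proof of the Latouche–Nguyen formula for Markov-modulated Brownian motion with boundary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latouche and Nguyen found the stationary distribution of a Markov-modulated Brownian motion on $[0,b]$ whose phase is reset each time it crosses the interval. Their proof takes a singular limit of fluid queues. We obtain their formulas directly, from Itô's formula with three test functions and two integrating factors. A third integrating factor gives the equation they lacked in the case of zero mean drift.

## 1. Previous work and what is new

The main result of Latouche and Nguyen [10] is their Theorem 6.1. (Numbering and quotations refer to the arXiv version.) It combines a cycle formula (Theorem 2.2) with explicit first passage matrices (Theorem 4.1 and Corollary 4.2) and explicit sojourn time matrices (Theorem 5.1). I know of two existing routes to both sets of matrices.

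*Fluid approximation.* The proof in [10] doubles the phase space and approximates the process by rapidly switching fluid queues. It analyses these through Riccati equations and a taboo occupation formula, and passes to the limit using weak convergence and matrix expansions from [8, 9]. Latouche and Simon [11] use the same approximation for a related model. At zero mean drift the linear system for the sojourn times is singular, and the authors write that the additional equation "has eluded us so far" [10, Remark 5.8].

*Scale matrices.* Ivanovs and Palmowski [7] and Ivanovs [6] express passage and sojourn matrices through scale matrices. They cover spectrally negative Markov additive processes with any drift. This route uses occupation densities, time reversal, the resolvent of the doubly reflected process and a limit in the killing rate. Its output must still be converted to the formulas of [10].

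Related exit problems are solved by Breuer [3], and by D'Auria, Ivanovs, Kella and Mandjes [4] using martingales and generalized Jordan chains.

This paper contributes the following.

1. **A direct proof of the whole theorem**, in its original form and with its invertibility assertions. It uses Itô's formula, the strong Markov property, laws of large numbers, and elementary facts about Brownian motion, linear differential equations and finite Markov chains. It needs no approximation, time reversal, transforms or root counting, and imports no result on Markov-modulated processes. The main observation is that the exponentials $e^{Ky}$ and $e^{\widehat K(b-y)}$, which arise in [10] as limits of fluid crossing counts, are integrating factors for the generator.
2. **The missing zero-drift equation**, (6) below, with a proof that it determines the sojourn times.

Remark 2 shows that the argument also gives the relevant scale matrix formulas in a few lines.

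The individual tools are classical. Itô's formula with a regulator term is used in this way in [5], and with modulation in [2, 4]. The quadratic equation (13) goes back to [12]. The description of $L$ and $P$ as boundary derivatives is in [9, §6.2], the test function $w$ of Section 4 comes from the zero-drift equation in [4], and Step 5 is the standard cycle argument [1]. What we need of these is proved below.

## 2. Statement

Let $\kappa$ be a Markov chain on $\{1,\dots,m\}$ with irreducible generator $Q=(q_{ij})$ and stationary row vector $\alpha$. The group inverse $Q^\#$ satisfies $QQ^\#=Q^\#Q=I-\mathbf 1\alpha$. With $B$ an independent standard Brownian motion, put
$$X(t)=X(0)+\int_0^t\mu_{\kappa(s)}\,ds+\int_0^t\sigma_{\kappa(s)}\,dB(s).$$
As in [10], all $\sigma_i>0$. Regard $\mu,\sigma$ as column vectors and write $\Delta=\operatorname{diag}\mu$ and $S=\operatorname{diag}\sigma$.

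Let $\delta_z=\inf\{t\ge0:X(t)=z\}$. The first passage generators $U,\widehat U$ of [10, §3] are defined, for $y\ge0$, by
$$(e^{Uy})_{ij}=\mathbb P_{y,i}(\delta_0<\infty,\ \kappa(\delta_0)=j),\qquad (e^{\widehat Uy})_{ij}=\mathbb P_{0,i}(\delta_y<\infty,\ \kappa(\delta_y)=j).$$
Their existence is reproved in Step 3. Fix $b>0$ and set
$$A=e^{Ub},\qquad \widehat A=e^{\widehat Ub},\qquad K=SUS^{-1}+2S^{-2}\Delta,\qquad \widehat K=S\widehat US^{-1}-2S^{-2}\Delta .$$

An *up-leg* is the process started at $0$, reflected at $0$ and stopped at $b$. Given initial phase $i$, let $(H_0)_{ij}$ be the probability that it ends in phase $j$. For $0\le x\le b$, let $M_0(x)_{ij}$ be the expected time it spends in $[0,x]\times\{j\}$. Define $H_b$ and $M_b(x)$ likewise for a *down-leg*, which is started at $b$, reflected at $b$ and stopped at $0$.

The map $y\mapsto b-y$ exchanges the two legs, replaces $\mu$ by $-\mu$, and exchanges hatted and unhatted matrices. We call this *symmetry*.

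**Theorem 1 (one leg).**

**(a)** Consider the system
$$\begin{bmatrix}L&P\end{bmatrix}\begin{bmatrix}I&A\\ \widehat A&I\end{bmatrix}=S\begin{bmatrix}-\widehat U\widehat A& U\end{bmatrix}.\tag{1}$$
If $\alpha\mu\ne0$, it has a unique solution. If $\alpha\mu=0$, it is singular and has exactly one solution satisfying
$$L(b\mathbf 1-Q^\#\mu)-PQ^\#\mu=\sigma.\tag{2}$$
In both cases $P$ is a nonsingular irreducible subgenerator and $H_0=(-P)^{-1}L$. If $\alpha\mu\neq0$, then
$$\begin{aligned}
L&=-S(U+\widehat U)\widehat A\,(I-A\widehat A)^{-1},\\
P&=S(U+\widehat U\widehat AA)(I-\widehat AA)^{-1},\\
H_0&=\widehat A+(A^{-1}-\widehat A)(UA^{-1}+\widehat U\widehat A)^{-1}\widehat U\widehat A .
\end{aligned}\tag{3}$$
The symmetric statements define $\widehat L,\widehat P$ and give $H_b=(-\widehat P)^{-1}\widehat L$.

**(b)** The matrices $N_0=-PM_0(x)$ and $N_b=-\widehat PM_b(x)$ satisfy
$$\begin{bmatrix}I&e^{Kb}\\ e^{\widehat Kb}&I\end{bmatrix}\begin{bmatrix}N_0\\ N_b\end{bmatrix}=2\int_0^x\begin{bmatrix}e^{Ky}\\ e^{\widehat K(b-y)}\end{bmatrix}dy\;S^{-1}.\tag{4}$$
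If $\alpha\mu\ne0$, the coefficient matrix is invertible. Thus, with $\mathcal F(K;x)=\int_0^xe^{Ky}dy$,
$$\begin{bmatrix}M_0(x)\\ M_b(x)\end{bmatrix}=2\begin{bmatrix}-P^{-1}&0\\0&-\widehat P^{-1}\end{bmatrix}\begin{bmatrix}I&e^{Kb}\\ e^{\widehat Kb}&I\end{bmatrix}^{-1}\begin{bmatrix}\mathcal F(K;x)\\ e^{\widehat K(b-x)}\mathcal F(\widehat K;x)\end{bmatrix}S^{-1}.\tag{5}$$

**(c)** If $\alpha\mu=0$, put $\beta=\alpha\Delta Q^\#$. Then $(N_0,N_b)$ is the unique solution of (4) together with
$$\beta SN_0+(b\alpha+\beta)SN_b=x^2\alpha+2x\beta.\tag{6}$$

The *flexible process* $\xi=(Y,\rho)$ alternates between up-legs and down-legs. Up-legs have phase space $E_u$ and parameters $(Q_u,\mu_u,\sigma_u)$. Down-legs have a disjoint phase space $E_d$ and parameters $(Q_d,\mu_d,\sigma_d)$. Both generators are irreducible. At the end of an up-leg the phase jumps from $E_u$ to $E_d$ according to a stochastic matrix $P^\bullet$. At the end of a down-leg it jumps back according to a stochastic matrix $P^\circ$.

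Write $H_u,M_u$ for $H_0,M_0$ computed with the up parameters, and $H_d,M_d$ for $H_b,M_b$ computed with the down parameters.

**Theorem 2 (stationary distribution).** The matrix $C=H_uP^\bullet H_dP^\circ$ has a unique invariant probability vector $\nu_u$. Put $\nu_d=\nu_uH_uP^\bullet$. The flexible process has a unique stationary distribution, and its row vector of distribution functions $\Pi(x)_j=\mathbb P(Y\le x,\rho=j)$ is
$$\Pi(x)=\frac{\begin{bmatrix}\nu_uM_u(x)&\nu_dM_d(x)\end{bmatrix}}{\nu_uM_u(b)\mathbf 1+\nu_dM_d(b)\mathbf 1}.\tag{7}$$

Theorem 2, with the matrices given by Theorem 1(a,b), is Theorem 6.1 of [10]. Part (c) is the addition. Section 3 proves everything except the assertions specific to $\alpha\mu=0$, which are proved in Section 4.

## 3. The proof

For a column vector or matrix function $f$ of the level, write
$$\mathcal Gf=\tfrac12S^2f''+\Delta f'+Qf,$$
and call $f$ *harmonic* if $\mathcal Gf=0$. Since $S$ is invertible, a harmonic function is uniquely specified by arbitrary values of $f$ and $f'$ at one point. In particular, the harmonic vector functions form a space of dimension $2m$. Identities for vector functions extend to matrix functions column by column.

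### Step 1. Itô's formula

Let $Z=X+R$ be the reflection of $X$ at $0$, started at $(y,i)$ with $0\le y\le b$. The regulator $R$ is continuous and increases only when $Z=0$. Let $\tau$ be the hitting time of $b$ by $Z$. For $f\in C^2([0,b];\mathbb R^m)$ and a bounded stopping time $T\le\tau$, Itô's formula gives
$$\mathbb E f_{\kappa(T)}(Z(T))=f_i(y)+\mathbb E\int_0^T f'_{\kappa(s)}(0)\,dR(s)+\mathbb E\int_0^T(\mathcal Gf)_{\kappa(s)}(Z(s))\,ds.\tag{8}$$
The Brownian integral and the compensated phase jumps have mean zero because their integrands are bounded.

Take $f(z)=e^{cz}\mathbf 1$, with $c\ge1$ so large that $\mathcal Gf\ge\mathbf 1$ on $[0,b]$. Putting $T=\tau\wedge t$ and letting $t\to\infty$ gives
$$\mathbb E\tau+\mathbb ER(\tau)\le e^{cb}.\tag{9}$$
By dominated convergence, (8) therefore holds for every stopping time $T\le\tau$. We use two such times.

First take $T=\delta_0\wedge\delta_b$, up to which $R=0$. Define the exit matrices
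$$h_z(y)_{ij}=\mathbb P_{y,i}(X(T)=z,\ \kappa(T)=j),\qquad z\in\{0,b\}.$$
For harmonic $f$, (8) reads
$$f(y)=h_0(y)f(0)+h_b(y)f(b).\tag{10}$$
So the map $f\mapsto(f(0),f(b))$ from harmonic vector functions to $\mathbb R^{2m}$ is injective, and hence bijective. Choosing the boundary values $(I,0)$ and $(0,I)$ in (10) shows that $h_0$ and $h_b$ are themselves harmonic.

Next take $y=0$ and $T=\tau$. With $\Lambda_{ij}=\mathbb E_{0,i}\int_0^\tau 1_{\{\kappa(s)=j\}}\,dR(s)$, (8) reads
$$H_0f(b)=f(0)+\Lambda f'(0)+\int_{[0,b]}M_0(dy)\,\mathcal Gf(y).\tag{11}$$

### Step 2. Three test functions

Define
$$P=Sh_0'(0),\qquad L=Sh_b'(0),$$
and define $\widehat P,\widehat L$ by symmetry. Step 3 shows that these are the matrices in the theorem.

Given a continuous scalar function $\varphi$ on $[0,b]$, let $g$ solve
$$\mathcal Gg=-\varphi I,\qquad g(0)=g(b)=0.$$
To obtain $g$, take any solution of the differential equation and subtract the harmonic function with the same boundary values.

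Substituting $f=h_0$, $f=h_b$ and $f=g$ in (11) gives, in turn,
$$0=I+\Lambda S^{-1}P,\qquad H_0=\Lambda S^{-1}L,\qquad \int\varphi\,dM_0=\Lambda g'(0).$$
The first equation shows that $P$ is invertible and $\Lambda=(-P)^{-1}S$. The second is then $H_0=(-P)^{-1}L$. The third and its symmetric counterpart are
$$-P\int\varphi\,dM_0=Sg'(0),\qquad -\widehat P\int\varphi\,dM_b=-Sg'(b).\tag{12}$$

### Step 3. The passage matrices

For $y\ge0$ let $G(y)_{ij}=\mathbb P_{y,i}(\delta_0<\infty,\ \kappa(\delta_0)=j)$. The strong Markov property, path continuity and translation invariance give
$$G(y+z)=G(y)G(z),\qquad\text{and}\qquad G(y)=h_0(y)+h_b(y)G(b)\quad(0\le y\le b).$$
By the second identity, $G$ is harmonic on $[0,b]$. By the first, $G(y)=e^{Uy}$ with $U=G'(0)$. Evaluating $\mathcal GG=0$ at $0$ gives
$$S^2U^2+2\Delta U+2Q=0.\tag{13}$$
By symmetry, $e^{\widehat U(b-y)}$ is harmonic and $-\widehat U$ also solves (13).

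Differentiating (10) at $0$ shows that every harmonic $f$ satisfies
$$Lf(b)+Pf(0)=Sf'(0).\tag{14}$$
The choices $f=e^{\widehat U(b-y)}$ and $f=e^{Uy}$ give the two block columns of (1):
$$L+P\widehat A=-S\widehat U\widehat A,\qquad LA+P=SU.$$

Suppose $\alpha\mu\ne0$. The row sums of $(A\widehat A)^n$ are the probabilities that $X$, started at $b$, completes $n$ round trips $b\to0\to b$. They tend to $0$, because $X$ is continuous and $X(t)/t\to\alpha\mu$ almost surely. Hence $I-A\widehat A$ is invertible, and by symmetry so is $I-\widehat AA$.

Elimination in (1) now gives uniqueness and the formulas for $L$ and $P$ in (3). The formula for $P$ can be written
$$P(A^{-1}-\widehat A)=S(UA^{-1}+\widehat U\widehat A),$$
and its left side is invertible. Solve for $P^{-1}S$ and substitute in $H_0=-P^{-1}L=\widehat A+P^{-1}S\widehat U\widehat A$. This gives the last line of (3).

For any drift, $h_0(y)$ is substochastic and $h_0(0)=I$, so $P$ is a subgenerator. Suppose $q_{ij}>0$ but $P_{ij}=0$. Then the nonnegative function $u=(h_0)_{ij}$ has $u(0)=u'(0)=0$, while harmonicity gives $\sigma_i^2u''(0)=-2q_{ij}<0$. This is impossible, so $P$ inherits irreducibility from $Q$.

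### Step 4. The sojourn matrices

Put
$$J_1f=e^{Ky}S(f'-Uf),\qquad J_2f=e^{\widehat K(b-y)}S(f'+\widehat Uf).$$
Then
$$(J_1f)'=e^{Ky}\big[Sf''+(KS-SU)f'-KSUf\big].$$
The definition of $K$ says that $KS-SU=2S^{-1}\Delta$, and (13) then gives $KSU=-2S^{-1}Q$. The same computation applies with $(-\widehat U,-\widehat K)$ in place of $(U,K)$. Therefore
$$(J_1f)'=2e^{Ky}S^{-1}\mathcal Gf,\qquad (J_2f)'=2e^{\widehat K(b-y)}S^{-1}\mathcal Gf.\tag{15}$$

Take $f=g$ and integrate over $[0,b]$. Since $g$ vanishes at both ends,
$$\begin{bmatrix}I&e^{Kb}\\ e^{\widehat Kb}&I\end{bmatrix}\begin{bmatrix}Sg'(0)\\ -Sg'(b)\end{bmatrix}=2\int_0^b\varphi(y)\begin{bmatrix}e^{Ky}\\ e^{\widehat K(b-y)}\end{bmatrix}dy\;S^{-1}.$$
By (12), both sides are entrywise integrals of $\varphi$ against finite signed measures. They agree for all continuous $\varphi$, so the measures agree. Evaluating them on $[0,x]$ gives (4).

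To prove invertibility, let the vector $(n_0,n_b)$ lie in the kernel of the coefficient matrix. Choose harmonic $f_0,f_b$ with
$$f_0(0)=0,\quad Sf_0'(0)=n_0,\qquad f_b(b)=0,\quad Sf_b'(b)=-n_b,$$
and put $d=f_0-f_b$. By (15), $J_1f$ and $J_2f$ are constant when $f$ is harmonic. Evaluating at $0$ for $f_0$ and at $b$ for $f_b$, we find
$$J_1d=n_0+e^{Kb}n_b=0,\qquad J_2d=e^{\widehat Kb}n_0+n_b=0.$$
Thus $d'=Ud=-\widehat Ud$, and so
$$d(y)=e^{Uy}d(0),\qquad d(0)=\widehat A\,d(b)=\widehat AA\,d(0).\tag{16}$$
If $\alpha\mu\ne0$, Step 3 gives $d=0$. Then $f_0=f_b$ vanishes at both ends, and so vanishes identically by (10). Hence $n_0=n_b=0$. This proves Theorem 1(b).

### Step 5. Proof of Theorem 2

Every entry of $H_u$ is positive. Indeed, with positive probability the phase equals any given $j$ throughout the time interval $[1,2]$. Given the phase path, $X$ is a deterministic function plus a Brownian motion run on a strictly increasing deterministic clock. So the passage occurs during $(1,2)$ with positive probability.

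Since $P^\bullet H_dP^\circ$ is stochastic, $C$ has a strictly positive column, say column $j$. Thus $j$ is accessible from every phase under $C$, and $\nu_u$ is unique.

Start $\xi$ at level $0$ with phase law $\nu_u$. Let $T$ be the end of the first *cycle*, meaning an up-leg followed by a down-leg. Then $\mathbb ET<\infty$ by (9), and $\xi(T)$ has the law of $\xi(0)$. The down-leg starts with phase law $\nu_d$, so (7) is the normalization of the measure
$$\gamma(F)=\mathbb E\int_0^TF(\xi(s))\,ds .$$
For bounded measurable $F$ put $F_t(z)=\mathbb E_zF(\xi(t))$. The Markov property at time $s$, applied on the event $\{s<T\}$, gives
$$\gamma(F_t)=\mathbb E\int_t^{T+t}F(\xi(s))\,ds=\gamma(F)+\mathbb E\int_T^{T+t}F(\xi(s))\,ds-\mathbb E\int_0^tF(\xi(s))\,ds.$$
The last two terms cancel, because the process restarts at $T$ with its initial law. So (7) is stationary.

From any initial state, the starting times of the cycles that begin in phase $j$ cut the path into a finite initial segment and i.i.d. blocks. The number of cycles in a block has finite mean, and each cycle has bounded conditional mean length by (9). So the blocks have finite mean length. By the law of large numbers, $t^{-1}\int_0^tF(\xi(s))\,ds$ converges almost surely to a constant that does not depend on the initial state. By bounded convergence, this constant is the integral of $F$ under every stationary law. This proves uniqueness. ∎

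## 4. Zero mean drift

Assume $\alpha\mu=0$ and put $r=Q^\#\mu$. Then $Qr=\mu$, so
$$w(y)=y\mathbf 1-r$$
is harmonic. Substituting it in (14) gives (2).

Apply (10) to $w$ on $[0,n]$ in place of $[0,b]$. It shows that the probability of exiting at $n$, starting from $y$, is at most $(y+2\|r\|_\infty)/n$. Letting $n\to\infty$ shows that $e^{Uy}$ is stochastic for $y\ge0$. By symmetry, so is $e^{\widehat Uy}$. The entries of $A$ and $\widehat A$ are positive by the argument at the start of Step 5. Hence
$$\ker(I-\widehat AA)=\mathbb R\mathbf 1.\tag{17}$$

**End of the proof of Theorem 1(a).** By (17), the coefficient matrix of (1) has rank $2m-1$. Its columns are the boundary values $(f(b),f(0))$ of the columns $f$ of $e^{\widehat U(b-y)}$ and $e^{Uy}$. Equation (2) appends the column $(w(b),w(0))$.

Suppose this column were a combination of the others. Then (10) would give vectors $u,v$ with
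$$w(y)=e^{Uy}u+e^{-\widehat Uy}v$$
on $[0,b]$, and hence for all $y$ by analyticity. Multiplying by the stochastic matrix $e^{\widehat Uy}$ gives $v=y\mathbf 1+O(1)$ as $y\to\infty$, which is impossible. So the enlarged matrix has rank $2m$, and (1) and (2) determine $L$ and $P$. ∎

**Proof of Theorem 1(c).** The row vector $\ell(y)=y\alpha+\beta$ satisfies
$$\ell Q=\alpha\Delta(I-\mathbf 1\alpha)=\alpha\Delta.$$
It is a third integrating factor. Indeed, for
$$J_3f=\ell\,(S^2f'+2\Delta f)-\alpha S^2f$$
we have
$$(J_3f)'=\ell\,(S^2f''+2\Delta f')+2\alpha\Delta f=2\ell\,\mathcal Gf.$$
Taking $f=g$ and integrating gives
$$\ell(0)S^2g'(0)-\ell(b)S^2g'(b)=2\int_0^b\varphi(y)\ell(y)\,dy.$$
By (12), and the same passage to indicator functions as in Step 4, this is (6).

For uniqueness, let $(n_0,n_b)$ solve the homogeneous versions of (4) and (6), and construct $d$ as in Step 4. By (16) and (17), $d\equiv c\mathbf 1$ for some scalar $c$. The homogeneous version of (6) says
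$$0=\ell(0)Sn_0+\ell(b)Sn_b=J_3d=c\,(2\beta\mu-\alpha S^2\mathbf 1).$$
Using $Qr=\mu$, $\alpha Q=0$ and $Q\mathbf 1=0$, we get
$$2\beta\mu=2\sum_i\alpha_ir_i(Qr)_i=-\sum_{i\ne j}\alpha_iq_{ij}(r_i-r_j)^2\le0 .$$
Since $\alpha S^2\mathbf 1>0$, it follows that $c=0$. As in Step 4, $d=0$ implies $n_0=n_b=0$. ∎

For example, take $m=1$ and $\mu=0$. Then $K=\widehat K=\beta=0$ and $P=\widehat P=-\sigma/b$. Equations (4) and (6) give the classical values $M_b(x)=x^2/\sigma^2$ and $M_0(x)=(2bx-x^2)/\sigma^2$.

## 5. Two remarks

**Remark 1 (reducible generators).** Theorem 2.2 of [10] states the cycle formula for a single phase space and a possibly reducible $Q$, assuming that the embedded boundary chain is irreducible. The proof above covers this version too.

Take $E_u,E_d$ to be two copies of the phase space. The bound (9) does not use irreducibility, and Step 5 uses it only to find a phase accessible from every phase under $C$. Under the assumption of [10], $P^\circ H_0P^\bullet H_b$ is irreducible. Its cyclic rearrangement $C$ therefore has $1$ as a simple eigenvalue, so it has a single closed class and such a phase exists. Adding the two blocks of (7) gives the formula of Theorem 2.2.

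**Remark 2 (scale matrices).** Let $V,W$ be the harmonic matrix functions with
$$V(0)=I,\quad V'(0)=0,\qquad W(0)=0,\quad W'(0)=2S^{-2}.$$
The function $f(y)=\int_0^yW(y-z)\varphi(z)\,dz$ satisfies $f(0)=f'(0)=0$ and $\mathcal Gf=\varphi I$. Substituting $V$ and then $f$ in (11) gives, for every drift,
$$H_0=V(b)^{-1},\qquad M_0(dy)=V(b)^{-1}W(b-y)\,dy .$$
These are the up-leg formulas of [7, Theorem 2] and [6] for the present processes, and the down-leg follows by symmetry. Those papers also treat processes with jumps, which the argument here does not cover.
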